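\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\XX}{\mathcal{X}_n}
\newcommand{\YY}{\mathcal{Y}_n}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dis}{\operatorname{dis}}
\newcommand{\Cp}{\operatorname{Cap}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Sharp asymptotics for Gromov--Hausdorff distances of random samples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider $n$ independent uniform random points on a closed Riemannian manifold of dimension $d\ge2$ and volume one, and let $\kappa_d$ be the volume of the unit ball in $\RR^d$. We prove that the Gromov--Hausdorff distance $G_n$ between the sample and the manifold satisfies $n\kappa_dG_n^d=\log n+O(1)$ with probability tending to one. Earlier results determine $G_n$ only up to a constant factor. Thus $G_n$ is asymptotically equivalent to the Hausdorff distance, but the term $(d-1)\log\log n$ of Janson's covering theorem is absent. For the distance between two independent samples, the right-hand side becomes $\log n-(d-1)\log\log n+O(1)$.
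\end{abstract}

\section{Introduction and main results}

We begin with Janson's theorem on random coverings. Let $M$ be a smooth, connected, closed Riemannian manifold of dimension $d\ge2$, scaled to have volume one, and write $|xy|$ for the geodesic distance of $x,y\in M$. Let $X_1,X_2,\ldots$ be independent and uniformly distributed on $M$, and put $\XX:=\{X_1,\ldots,X_n\}$. The Hausdorff distance
\[
D_n:=\max_{x\in M}\min_{i\le n}|xX_i|
\]
between $\XX$ and $M$ is the radius of the largest open ball without sample points. If $\kappa_d$ denotes the volume of the unit ball in $\RR^d$, then
\begin{equation}\label{janson}
n\kappa_dD_n^d-\log n-(d-1)\log\log n\quad\text{converges in distribution to a Gumbel law},
\end{equation}
see \cite{J}, and \cite{PY,RS} for further results on $D_n$.

The Hausdorff distance depends on how the sample sits in $M$. If only the distances $|X_iX_j|$ are retained, the natural measure of error is the Gromov--Hausdorff distance. A \emph{correspondence} between metric spaces $A$ and $B$ is a set $\mathcal R\subset A\times B$ that projects onto both factors. Its \emph{distortion} $\dis\mathcal R$ is the supremum of $\big||aa'|-|bb'|\big|$ over $(a,b),(a',b')\in\mathcal R$, and the distortion of a map is that of its graph. Then
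\[
d_{GH}(A,B)=\tfrac12\inf_{\mathcal R}\dis\mathcal R,
\]
see \cite{BBI}. Let $\YY$ be an independent copy of $\XX$, equip both sets with the metric of $M$, and put
\[
G_n:=d_{GH}(\XX,M),\qquad G_n':=d_{GH}(\XX,\YY).
\]

In geometric inference, $G_n$ is usually controlled through the inequality $G_n\le D_n$, see, e.g., \cite{CGLM,MS}. The question of how much this inequality loses was taken up by Adams, Frick, Majhi and McBride \cite{AFMM}. By a topological argument, they showed that $d_{GH}(A,M)$ is at least half the Hausdorff distance for every sufficiently dense set $A\subset M$. They also improved $1/2$ to a constant that depends on the dimension and the curvature and equals $\sqrt{(d+1)/(2d)}$ in nonpositive curvature. Bounds of this kind have recently been obtained for normed spaces \cite{ABF} and for Euclidean submanifolds \cite{BO}. They give the order of $G_n$, but leave its leading constant open for every $d\ge2$. The bounds of \cite{AFMM} for two subsets are vacuous if the subsets are about equally dense, so they do not even give the order of $G_n'$.

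In this paper we determine $n\kappa_dG_n^d$ and $n\kappa_d(G_n')^d$ up to bounded additive errors. We say that an event holds \emph{with high probability} (whp) if its probability tends to one as $n\to\infty$.

\begin{theorem}\label{thm1}
There is a constant $C$, depending only on $M$, such that whp
\[
\big|n\kappa_dG_n^d-\log n\big|\le C.
\]
\end{theorem}

\begin{theorem}\label{thm2}
There is a constant $C$, depending only on $M$, such that whp
\[
\big|n\kappa_d(G_n')^d-\log n+(d-1)\log\log n\big|\le C.
\]
\end{theorem}

The errors are bounded by a fixed constant and are not merely tight. Hence, in contrast to \eqref{janson}, there are no Gumbel fluctuations on this scale. The assumption $d\ge2$ is needed, since $G_n=D_n$ for dense samples of the circle \cite{AFMM}. Together with \eqref{janson}, the theorems give the following comparison.

\begin{corollary}
As $n\to\infty$,
\[
\frac{G_n}{D_n}=1-\frac{d-1}{d}\,\frac{\log\log n}{\log n}+O_\PP\Big(\frac1{\log n}\Big),\qquad
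\frac{G_n'}{D_n}=1-\frac{2(d-1)}{d}\,\frac{\log\log n}{\log n}+O_\PP\Big(\frac1{\log n}\Big).
\]
In particular, both ratios tend to one in probability, and $G_n'<G_n<D_n$ whp.
\end{corollary}

\begin{remark}
The following heuristic explains the centering in Theorem \ref{thm1}. If $n\kappa_dr^d=\log n+s$, the balls of radius $r$ around the sample points leave about $e^{-s}(\log n)^{d-1}$ holes. A correspondence of distortion $2r$ can move a hole slightly farther than $r$, provided that no point near the geodesic in that direction is moved by almost $r$ in the opposite sense. Here, ``near'' means within an angle of order $(\log n)^{-1/2}$. The space of geodesics has dimension $2d-2$, so it contains about $(\log n)^{d-1}$ cells of this size, and each cell can serve about one hole.
\end{remark}

\begin{remark}
Our proofs use no topology. The lower bounds combine Urysohn's inequality with a stepwise exposure in the spirit of the container method of Kleitman and Winston \cite{KW}. The upper bounds come from a repair algorithm, which we analyze by counting witness trees, an idea of Moser and Tardos \cite{MT}. As in the Poisson approximations for large empty balls in \cite{J} and \cite{CHO}, clustering of holes is controlled by the fact that shifting a convex body uncovers a volume that is linear in the shift.
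\end{remark}

\section{Proofs}

Throughout, $t:=\log n$ and $\kappa:=\kappa_d$. The letters $c$ and $C$ denote positive constants that depend only on $M$ and may change from line to line. Each proof involves a parameter $s\ge1$, which is eventually chosen large in terms of $M$. The constants do not depend on $s$, and all estimates are claimed for $n\ge n_0(M,s)$.

We write $B(x,r)$ for a closed ball in $M$, $B_K$ for the closed ball of radius $K$ around the origin of $\RR^d$, and $\sigma$ for the uniform distribution on the unit sphere of $\RR^d$ or of a tangent space. In normal coordinates on a ball of small radius $R$, distances and volumes are Euclidean up to factors $1+O(R^2)$. The geodesic flow $\phi_\ell$ preserves the Liouville measure $\mathrm dx\,\sigma(\mathrm de)$ on the unit tangent bundle. Finally, Poisson processes of intensities $n-n^{2/3}$ and $n+n^{2/3}$ can be coupled with $\XX$ so that whp the first is contained in $\XX$ and the second contains $\XX$.

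\subsection{Geometric preliminaries}

Fix $\ell_0>0$ such that $8\ell_0$ is less than the injectivity radius of $M$. For $0<\delta\le\ell_0$, call a pair $(x,y)$ \emph{$\delta$-regular} if $|xy|\ge\delta$ and a minimizing geodesic from $x$ to $y$ remains minimizing when it is prolonged by $\delta$ at both ends. This geodesic is then unique. We write $e_{xy}$ for its direction at $x$ towards $y$, and $e_{yx}$ for its direction at $y$ towards $x$. Every pair with $\delta\le|xy|\le3\ell_0$ is $\delta$-regular.

\begin{lemma}\label{variation}
\begin{enumerate}
\item[{\rm a)}] Let $(x,y)$ be $\delta$-regular, and let $x'=\exp_xu$ and $y'=\exp_yv$, where $|u|,|v|\le\delta/4$. Then
\[
|x'y'|=|xy|-\ip{u}{e_{xy}}-\ip{v}{e_{yx}}+O\big((|u|^2+|v|^2)/\delta\big).
\]
\item[{\rm b)}] The pairs that are not $\delta$-regular have measure at most $C\delta$ in $M\times M$.
\end{enumerate}
\end{lemma}

\begin{proof}
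a) The distance from a point $z$ has Hessian $O(1/\delta)$ at distances between $\delta/4$ and $2\delta$ from $z$. Hence $|zx'|=|zx|-\ip u{e_{xz}}+O(|u|^2/\delta)$ if $\delta/2\le|zx|\le\delta$, and similarly at $y$. For the upper bound, apply the triangle inequality through the points of the geodesic at distance $\delta/2$ from $x$ and from $y$. For the lower bound, use $|x'y'|\ge|x^-y^+|-|x^-x'|-|y'y^+|$, where $x^-$ and $y^+$ are the ends of the prolonged geodesic.

b) Let $\tau(\xi)$ be the cut time of $\xi=(x,e)$. Write $y=\exp_x(\ell e)$ with $\ell\le\tau(\xi)$. The Jacobian of this parametrization is bounded. If $(x,y)$ is not $\delta$-regular, then $\ell<\delta$ or $\ell>\tau(\phi_{-\delta}\xi)-2\delta$. Since $\tau(\phi_{-\delta}\xi)\le\tau(\xi)+\delta$, the second case confines $\ell$ to an interval of length $\tau(\xi)-\tau(\phi_{-\delta}\xi)+2\delta$. By invariance of the Liouville measure, this length has mean $2\delta$.
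\end{proof}

The next lemma is a stability statement of Hyers--Ulam type. See \cite{V} for the case of normed spaces and \cite{CDM} for a counterpart for Sobolev maps of a manifold.

\begin{lemma}\label{rigidity}
There is a constant $K_0$ such that for every map $f:M\to M$ there is an isometry $g$ of $M$ with $\sup_x|x\,f(gx)|\le K_0\dis f$.
\end{lemma}

\begin{proof}
Otherwise, there are maps $f_k$ with $a_k:=\inf_g\sup_x|x\,f_k(gx)|\ge k\dis f_k>0$. Then $\dis f_k\to0$. By a diagonal argument, a subsequence converges uniformly to a distance preserving map, which is onto because $M$ is compact. So we may assume that $a_k\to0$ and, after composing with isometries, that $f_k(x)=\exp_x(a_ku_k(x))$ with $|u_k|\le2$. By Lemma \ref{variation} a),
\begin{equation}\label{killing}
\ip{u_k(x)}{e_{xy}}+\ip{u_k(y)}{e_{yx}}\to0\qquad\text{uniformly for }\ell_0\le|xy|\le2\ell_0.
\end{equation}
Cover $M$ by finitely many open sets $V$, each with points $y_1,\ldots,y_d$ such that, for all $x\in\overline V$, we have $\ell_0<|xy_i|<2\ell_0$ and the $e_{xy_i}$ form a basis. Along a subsequence, $u_k$ converges at all these finitely many points. By \eqref{killing}, it then converges uniformly to a smooth vector field $u$.

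Moreover, \eqref{killing} shows that $\ip{u(\gamma(\ell))}{\dot\gamma(\ell)}$ is constant along every geodesic $\gamma$. Hence $u$ is a Killing field, and its flow $g_\ell$ consists of isometries. But $\sup_x|f_k(x)\,g_{a_k}(x)|=o(a_k)$, which contradicts the definition of $a_k$.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}: the lower bound}\label{lower}

The idea is that a map of distortion $2r$ confines its displacement vectors to sets whose mean width is, on average, at most that of a ball of radius $r$. Such sets should have translates without sample points. The difficulty is that the sets may depend on the sample, and we overcome it by exposing them step by step.

\paragraph{Reduction to displacement sets}
Define $r$ by $n\kappa r^d=t-s$, and put $K:=6K_0+2$ and $\lambda:=(n\kappa r^d+1)/\kappa$. Let $x_1,\ldots,x_Q$ be a maximal $t^{-2}$-separated subset of $M$, and let $M_1,\ldots,M_Q$ be the associated Voronoi partition. Then $Q\ge ct^{2d}$, and $m_i:=\vol M_i\le C/Q$. We identify $T_{x_i}M$ with $\RR^d$ by an orthonormal basis, and $T_xM$ with $\RR^d$ for $x\in M_i$ by radial parallel transport from $x_i$. Put $\psi_i(z):=\exp_{x_i}(rz)$.

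Choose $z_1,\ldots,z_J\in\RR^d$ such that the balls $z_k+B_{K+1}$ are disjoint, their images under $\psi_i$ lie in $M_i$, and
\begin{equation}\label{QJ}
QJ\ge cr^{-d}\ge cn/t.
\end{equation}
On these balls, the preimage of a Poisson process of intensity $n+n^{2/3}$ has intensity at most $\lambda$. Hence there are independent Poisson processes $\eta_{ik}$ of intensity $\lambda$ on $B_{K+1}$ such that whp $\psi_i^{-1}(\XX)\cap(z_k+B_{K+1})\subset z_k+\eta_{ik}$ for all $i\le Q$ and $k\le J$.

Suppose that these inclusions hold and that $G_n<(1-1/t)r$. Then there is a map $f:M\to\XX$ with $\dis f\le2(1-1/t)r$. Precomposing with an isometry changes neither its range nor its distortion. By Lemma \ref{rigidity}, we may thus assume that $|x\,f(x)|\le(K-1)r$ for all $x$. Put
\[
S_i:=\{\psi_i^{-1}(f(x))-\psi_i^{-1}(x):x\in M_i\}.
\]
If $f(x)=\exp_x(ru)$, the corresponding element of $S_i$ equals $u+O(t^{-2})$. So the $S_i$ are nonempty subsets of $B_K$. They have the following properties.
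\begin{enumerate}
\item[(A)] If $v\in S_i$, $w\in S_j$, $x\in M_i$, $y\in M_j$ and $\ell_0\le|xy|\le2\ell_0$, then $\ip v{e_{xy}}+\ip w{e_{yx}}\le2$.
\item[(B$_k$)] For all $i\le Q$ and $z\in B_1$, the set $\eta_{ik}-z$ meets $S_i$.
\end{enumerate}
To see (A), apply Lemma \ref{variation} a) to the points of $M_i$ and $M_j$ that give rise to $v$ and $w$. Replacing these points by $x$ and $y$ changes the directions by $O(t^{-2})$, so the left-hand side is at most $2-2/t+O(t^{-2})$. To see (B$_k$), consider the point $x=\psi_i(z_k+z)$.

\begin{proposition}\label{nofamily}
The probability that there are nonempty sets $S_1,\ldots,S_Q\subset B_K$ satisfying {\rm(A)} and {\rm(B$_1$)}$,\ldots,${\rm(B$_J$)} is at most $\exp(-(ce^s-C)t^{d-1})$.
\end{proposition}

For large $s$, the proposition gives $G_n\ge(1-1/t)r$ whp. Hence $n\kappa G_n^d\ge t-s-d$ whp, which is the lower bound in Theorem \ref{thm1}. Note that the $S_i$ may be replaced by their closures, so the events that we consider are projections of Borel sets and therefore measurable. We need three lemmas for the proof.

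\paragraph{Two lemmas on convex sets}
For a nonempty compact convex set $A\subset\RR^d$, let $h_A(u):=\max_{v\in A}\ip vu$, and let $b(A):=\int h_A\,\mathrm d\sigma\ge0$ be half its mean width. Urysohn's inequality (see \cite{S}) states that
\begin{equation}\label{urysohn}
\vol A\le\kappa\,b(A)^d.
\end{equation}
For $0<\theta\le1$, let $\Theta(e)$ be the set of unit vectors $e'$ with $|e'-e|\le\theta$. Put $a:=\sigma(\Theta(e))\ge c\theta^{d-1}$ and
\[
\tilde h_A(e):=\frac1a\int_{\Theta(e)}\big(2h_A(e')-h_A(2e'-e)\big)\,\sigma(\mathrm de').
\]

\begin{lemma}\label{convex}
\begin{enumerate}
\item[{\rm a)}] $\int\tilde h_A\,\mathrm d\sigma\ge(1-\theta^2)b(A)$.
\item[{\rm b)}] If $A'\subset A$ is nonempty, compact and convex, then $b(A)-b(A')\ge\frac a2\big(\tilde h_A(e)-h_{A'}(e)\big)_+$ for every unit vector $e$.
\item[{\rm c)}] For every bounded measurable function $q$ on the unit sphere,
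\[
\max_{v\in A}\int(\ip ve-q(e))_+\,\sigma(\mathrm de)\ge a\Big((1-\theta^2)b(A)-\int q\,\mathrm d\sigma\Big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $E$ have distribution $\sigma$, and let $E'$ be uniform on $\Theta(E)$. The pair $(E,E')$ is exchangeable, its law is invariant under rotations, and $|2E'-E|^2=1+2|E'-E|^2\le(1+\theta^2)^2$. Therefore
\begin{equation}\label{rot}
\E h_A(2E-E')=\E h_A(2E'-E)=b(A)\,\E|2E'-E|\le(1+\theta^2)b(A),
\end{equation}
which gives a). By subadditivity, $2h_{A'}(e')\le h_A(2e'-e)+h_{A'}(e)$. Integrating the nonnegative function $h_A-h_{A'}$ over $\Theta(e)$ now gives b).

For c), fix $e$ and choose $v\in A$ with $\ip ve=h_A(e)$. Then $\ip v{e'}\ge2h_A(e)-h_A(2e-e')$, so the maximum is at least
\[
\int_{\Theta(e)}\big(2h_A(e)-h_A(2e-e')-q(e')\big)\,\sigma(\mathrm de').
\]
Average over $e$ and use \eqref{rot}.
\end{proof}

\begin{lemma}\label{holes}
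Let $L\subset B_K$ be compact and convex with $\vol L\ge2^{-d}\kappa$, and let $\varphi\ge0$ be measurable with $\lambda\int_{B_K\setminus L}\varphi\le1/4$. Let $\eta$ be a Poisson process of intensity $\lambda$ on $B_{K+1}$. Call $z\in B_1$ \emph{good} if
\[
(\eta-z)\cap L=\emptyset\qquad\text{and}\qquad\sum_{v\in(\eta-z)\cap(B_K\setminus L)}\varphi(v)\le\tfrac12.
\]
\begin{enumerate}
\item[{\rm a)}] With probability at least $c\lambda^de^{-\lambda\vol L}$, there is a good point.
\item[{\rm b)}] With probability at least $c\lambda e^{-\lambda\vol L}$, an independent Poisson process of intensity $\lambda/2$ on $B_1$ contains a good point.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $p:=e^{-\lambda\vol L}$, and let $V$ be the volume of the set of good points. The two conditions on a fixed $z$ are independent, so Markov's inequality gives $\kappa p/2\le\E V\le\kappa p$. All chords of $L$ have length at most $2K$. Integrating over the chords parallel to $w$, we get $\vol((L+w)\setminus L)\ge|w|\vol(L)/(2K)$ for $|w|\le2$. Hence
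\[
\E V^2\le\kappa p\int_{B_2}e^{-c\lambda|w|}\,\mathrm dw\le Cp\lambda^{-d},
\]
and a) follows from $\PP(V>0)\ge(\E V)^2/\E V^2$. In b), the number $V'$ of good points of the second process satisfies $\E V'=\frac\lambda2\E V$ and $\E V'^2=\frac\lambda2\E V+\frac{\lambda^2}4\E V^2\le C\lambda p$. We conclude in the same way.
\end{proof}

\paragraph{States and their weights}
A \emph{state} is a tuple $U=(U_1,\ldots,U_Q)$ of nonempty compact convex subsets of $B_K$. It \emph{contains} the family $(S_i)$ if $S_i\subset U_i$ for all $i$. For $i\le Q$ and $v\in B_K$, define $U^{i,v}$ by
\[
U^{i,v}_j:=\big\{w\in U_j:\ip v{e_{xy}}+\ip w{e_{yx}}\le2\text{ for all }x\in M_i,\ y\in M_j\text{ with }\ell_0\le|xy|\le2\ell_0\big\}.
\]
If $U$ contains a family with property (A) and $v\in S_i$, then $U^{i,v}$ is a state that contains this family. Put
\[
\Phi(U):=\sum_im_ib(U_i),\qquad\varepsilon(U):=\max\Big(\Phi(U)-1,\frac1{2t}\Big).
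\]
For a constant $\Lambda$ to be chosen below, the \emph{weight} of $U$ is
\[
\omega(U):=e^{\Psi(\varepsilon(U))},\qquad\text{where}\quad\Psi(\varepsilon):=\Lambda\sqrt t\,\big((2t)^{d-3/2}-\varepsilon^{3/2-d}\big).
\]
The function $\Psi$ is increasing and concave, and
\begin{equation}\label{weightbound}
1\le\omega(U)\le\exp(2^d\Lambda t^{d-1}).
\end{equation}
For $R\in\RR$, write $R^*:=\min(\max(R,1/2),K)$.

\begin{lemma}\label{step}
The constant $\Lambda=\Lambda(M)$ can be chosen so that, for every state $U$, there are numbers $R_i$, compact convex sets $L_i\subset B_K$ and measurable functions $\varphi_i\ge0$ on $B_K$, $i\le Q$, with the following properties.
\begin{enumerate}
\item[{\rm a)}] $\sum_im_iR_i\le1+1/t$ and $\vol L_i=\kappa(R_i^*)^d$.
\item[{\rm b)}] $\lambda\int_{B_K\setminus L_i}\varphi_i\le1/4$.
\item[{\rm c)}] If $v\in U_i\setminus L_i$ and $U^{i,v}$ is a state, then $\omega(U^{i,v})\le\varphi_i(v)\,\omega(U)$.
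\end{enumerate}
\end{lemma}

\begin{proof}
If $\Phi(U)\le1+1/t$, take $R_i:=b(U_i)$ and $\varphi_i:=0$. By \eqref{urysohn}, we can enlarge $U_i$ to a convex set $L_i\subset B_K$ of the required volume, and c) is vacuous.

So let $\varepsilon:=\Phi(U)-1\in(1/t,K]$. We apply Lemma \ref{convex} with $\theta^2:=\varepsilon/(4K)$, so that $a^2\ge c\varepsilon^{d-1}$. For $y\in M_j$, write $\tilde h(y,\cdot):=\tilde h_{U_j}$. With $y:=\exp_x(\ell e)$, put
\[
q_i(e):=\frac1{m_i\ell_0}\int_{M_i}\int_{\ell_0}^{2\ell_0}\big(2-\tilde h(y,e_{yx})\big)\,\mathrm d\ell\,\mathrm dx,\qquad
P_i(v):=\int(\ip ve-q_i(e))_+\,\sigma(\mathrm de),
\]
and $R_i:=\int q_i\,\mathrm d\sigma+K\theta^2+\varepsilon/2$. For each $\ell$, the map $(x,e)\mapsto(y,e_{yx})$ preserves the Liouville measure. Lemma \ref{convex} a) and $\Phi(U)\le K$ therefore give
\[
\sum_im_iR_i\le2-(1-\theta^2)\Phi(U)+K\theta^2+\frac\varepsilon2\le1-\frac\varepsilon2+2K\theta^2=1.
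\]

The function $P_i$ is convex. Applying Lemma \ref{convex} c) and \eqref{urysohn} to its sublevel sets in $B_K$, we obtain
\begin{equation}\label{sublevel}
\vol\{v\in B_K:P_i(v)\le a(\varepsilon/2+u)\}\le\kappa\,(R_i+u)_+^d,\qquad u\ge0.
\end{equation}
Let $L_i$ be a sublevel set of $P_i$ in $B_K$ of volume $\kappa(R_i^*)^d$. Level sets above the minimum are null sets, so such a set exists unless the set of minimizers is already too large. In that case, cut the set of minimizers down to this volume by a half-space. This proves a). Every sublevel set either contains $L_i$ or is contained in it, so \eqref{sublevel} yields
\begin{equation}\label{layer}
\vol\{v\in B_K\setminus L_i:P_i(v)\le a(\varepsilon/2+u)\}\le Cu,\qquad u\ge0.
\end{equation}

Now suppose that $U':=U^{i,v}$ is a state. If $x\in M_i$, $\ell_0\le\ell\le2\ell_0$ and $y=\exp_x(\ell e)\in M_j$, then $h_{U'_j}(e_{yx})\le2-\ip ve$. By Lemma \ref{convex} b),
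\[
b(U_j)-b(U_j')\ge\frac a2\big(\ip ve-2+\tilde h(y,e_{yx})\big)_+.
\]
We integrate over $y$, using that the Jacobian of $(\ell,e)\mapsto y$ is bounded from below, and then average over $x\in M_i$. By Jensen's inequality, $\Phi(U)-\Phi(U')\ge caP_i(v)$. Since $\varepsilon>1/t$, it follows that
\[
\varepsilon(U')\le\varepsilon-\min(caP_i(v),\varepsilon/2).
\]
Since $\Psi$ is concave and $\Psi'(\varepsilon)\ge\frac12\Lambda\sqrt t\,\varepsilon^{1/2-d}$, assertion c) holds with
\[
\varphi_i(v):=e^{-\gamma P_i(v)/a}+e^{-c\Lambda\sqrt t},\qquad\gamma:=c\Lambda\sqrt{t/\varepsilon}.
\]
Finally, \eqref{layer} and $t\varepsilon=(\gamma\varepsilon)^2/(c\Lambda)^2$ give
\[
\lambda\int_{B_K\setminus L_i}e^{-\gamma P_i(v)/a}\,\mathrm dv\le Ct\int_0^\infty\gamma e^{-\gamma(\varepsilon/2+u)}u\,\mathrm du
=\frac{Ct}\gamma e^{-\gamma\varepsilon/2}\le\frac C{\Lambda^2}\,\gamma\varepsilon\,e^{-\gamma\varepsilon/2}\le\frac C{\Lambda^2}.
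\]
The second summand of $\varphi_i$ contributes $o(1)$. Hence b) holds if $\Lambda$ is large.
\end{proof}

\begin{proof}[Proof of Proposition \ref{nofamily}]
Fix a state $U$ and $k\le J$, and take $R_i$, $L_i$ and $\varphi_i$ from Lemma \ref{step}. Let $F_k(U)$ be the event that, for some $i$, the process $\eta_{ik}$ has a good point with respect to $L_i$ and $\varphi_i$. By Lemma \ref{holes} a) and independence,
\[
\PP(F_k(U))\ge c\min\Big(1,\ \lambda^d\sum_i\exp\big(-\lambda\kappa(R_i^*)^d\big)\Big).
\]
If some $R_i$ is less than $1/2$, the sum is at least $n^{-1/4}$. Otherwise, $R_i^*\le R_i$ for all $i$. The function $R\mapsto\exp(-\lambda\kappa R^d)$ is decreasing and convex on $[1/2,\infty)$, and $m_i\le C/Q$. By Jensen's inequality and Lemma \ref{step} a), the sum is then at least $cQ\exp(-\lambda\kappa(1+1/t)^d)\ge cQe^{-\lambda\kappa}$. In both cases,
\begin{equation}\label{beta}
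\PP(F_k(U))\ge2\beta,\qquad\text{where}\quad\beta:=cQt^de^s/n.
\end{equation}

Let $E_k(U)$ be the event that $U$ contains a family of nonempty sets satisfying (A) and (B$_{k+1}$)$,\ldots,$(B$_J$). We show by downward induction on $k$ that
\begin{equation}\label{induction}
\PP(E_k(U))\le(1-\beta)^{J-k}\omega(U)\qquad\text{for every state }U.
\end{equation}
For $k=J$, this follows from \eqref{weightbound}. Assume \eqref{induction} for some $k\ge1$, and condition on the processes $\eta_{ik}$, $i\le Q$. They are independent of all events $E_k(\cdot)$. Since $E_{k-1}(U)\subset E_k(U)$, the conditional probability of $E_{k-1}(U)$ is always at most the right-hand side of \eqref{induction}.

If $F_k(U)$ occurs, choose $i$ and a good point $z$ of $\eta_{ik}$. For any family that witnesses $E_{k-1}(U)$, property (B$_k$) provides a point $v\in S_i\cap(\eta_{ik}-z)$. Then $v\in U_i\setminus L_i$, and the family also witnesses $E_k(U^{i,v})$. By the induction hypothesis and Lemma \ref{step} c), the conditional probability of $E_{k-1}(U)$ is at most
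\[
(1-\beta)^{J-k}\omega(U)\sum_{v\in(\eta_{ik}-z)\cap(B_K\setminus L_i)}\varphi_i(v)\le\tfrac12(1-\beta)^{J-k}\omega(U).
\]
Together with \eqref{beta}, this proves \eqref{induction} for $k-1$.

Now take $k=0$ and $U=(B_K,\ldots,B_K)$. Since $\beta J\ge ce^st^{d-1}$ by \eqref{QJ}, the proposition follows from \eqref{weightbound}.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}: the upper bound}\label{upper}

We map the points of a fine net to nearby sample points, and we repair this map wherever its distortion exceeds $2r$. A repair may force further repairs, but we show that such chains die out. Define $r$ by $n\kappa r^d=T:=t+s$, and put
\[
\alpha:=r/t,\qquad\delta:=\sqrt r,\qquad H:=\lceil(\log t)^2\rceil.
\]
From now on, ``regular'' means $\delta$-regular. Let $\eta$ be a Poisson process with intensity measure $\nu:=(n-n^{2/3})\vol$, so that $\eta\subset\XX$ whp. For a unit vector $e\in T_yM$, put
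\[
\Cp(y,e,u):=\{\exp_yv:|v|\le r+u\alpha,\ |\ip ve|\ge r-u\alpha\}.
\]
Computing in normal coordinates, we obtain, uniformly for $|u|\le H^2$,
\begin{align}
\nu(B(y,r+u\alpha))&=T+du+o(1),\label{ball}\\
\nu\big(B(y',r+u\alpha)\setminus B(y,r+u\alpha)\big)&\ge c\min(|yy'|/\alpha,t)-1,\label{twoballs}\\
\nu(\Cp(y,e,u))&\le Cu\,(u/t)^{(d-1)/2}\qquad(u\ge1).\label{cap}
\end{align}
Seen from $y$, every point of $\Cp(y,e,u)$ makes an angle of at most $C\sqrt{u/t}$ with $e$ or $-e$.

\paragraph{The net}
Take a maximal $3\alpha$-separated subset of $M$, and move each of its points independently to a uniform position within distance $\alpha$. The resulting set $\Gamma$ is $\alpha$-separated and $4\alpha$-dense. Put $\varrho:=\alpha^{-d}$. We fix a realization of $\Gamma$ with the following properties.
\begin{enumerate}
\item[(N1)] $\#\Gamma\le C\varrho$ and $\varrho e^{-T}\le Ct^{d-1}e^{-s}$.
\item[(N2)] A ball of radius $k\alpha$, $k\ge1$, contains at most $Ck^d$ points of $\Gamma$.
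\item[(N3)] At most $C\varrho^2\delta$ pairs of distinct points of $\Gamma$ are not regular.
\item[(N4)] Given $x\in M$, a unit vector $e\in T_xM$ and $\alpha\le\theta\le1$, there are at most $C\varrho\theta^{d-1}$ points $y\in\Gamma$ such that $(x,y)$ is regular and $e_{xy}$ makes an angle of at most $\theta$ with $e$ or $-e$.
\end{enumerate}
Property (N3) holds in expectation by Lemma \ref{variation} b), and the others hold for every realization. For (N4), note that the points in question lie within distance $C\theta$ of a geodesic segment of bounded length, and hence in $C/\theta$ balls of radius $C\theta$.

\paragraph{The cluster property}
Let $Z$ be the set of all $y\in\Gamma$ with $\eta\cap B(y,r-H\alpha)=\emptyset$.

\begin{lemma}\label{clusters}
There is a constant $C_1$ such that the following holds whp.
\begin{enumerate}
\item[{\rm a)}] Any two points of $Z$ are within distance $C_1H\alpha$ or form a regular pair.
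\item[{\rm b)}] For each $y\in Z$, the ball $B(y,r+H\alpha)$ contains at most $H^2$ points of $\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{ball}, $\PP(y\in Z)\le Ce^{-T+dH}$. By \eqref{twoballs}, (N1) and (N2), the expected number of pairs in $Z$ at a distance between $C_1H\alpha$ and $3r$ is at most $Ct^{d-1}e^{dH}\sum_{j\ge C_1H}j^de^{-cj}$. This tends to zero if $C_1$ is large. For pairs at a larger distance, the two balls are disjoint. By (N3), the expected number of such pairs in $Z$ that are not regular is at most $C\delta t^{2d-2}e^{2dH}=o(1)$. This proves a).

Given $y\in Z$, the number of points in b) is Poisson with mean $2dH+o(1)$, so it exceeds $H^2$ with probability at most $e^{-H^2}$. A union bound gives b).
\end{proof}

Let $\mathcal G$ be the event in Lemma \ref{clusters}. Since $2C_1H\alpha<\delta$, on $\mathcal G$ the relation $|yy'|\le C_1H\alpha$ is an equivalence relation on $Z$. We call its classes \emph{clusters}. Points of different clusters form regular pairs.

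\paragraph{The repair algorithm}
The \emph{height} of a pair $(y,p)\in\Gamma\times\eta$ is $h(y,p):=(|yp|-r)/\alpha$. Two pairs $(y,p)$ and $(y',p')$ \emph{conflict} if $\big||pp'|-|yy'|\big|>2r$. By the triangle inequality, this requires
\begin{equation}\label{heights}
h(y,p)+h(y',p')>0.
\end{equation}
A pair $(y,p)$ with $y\in Z$ and $h(y,p)\le H$ is called a \emph{candidate} of $y$. A \emph{partner} of this candidate is a point $p'\in\eta$ with $h(y,p')\le(C_1+1)H$ and $|pp'|>2r$. The law of cosines in normal coordinates gives a constant $C_2\ge4(C_1+2)$ such that every partner satisfies
\begin{equation}\label{partner}
|h(y,p')|\le C_2H\qquad\text{and}\qquad p\in\Cp(y,e,C_2H),
\end{equation}
where $e$ is the direction from $y$ to $p'$.

The algorithm runs on $\mathcal G$. It maintains a growing set of \emph{active} pairs, which is initially empty. A candidate $(y,p)$ is \emph{blocked} if it has a partner, or if it conflicts with an active pair $(y',p')$ such that $y'$ lies in another cluster and $h(y',p')\ge h(y,p)$. In each step, we take the first of the following actions that applies.
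\begin{enumerate}
\item If some $y\in Z$ has no unblocked candidate, activate a dummy pair $(y,*)$ of height $H$, and stop with \emph{failure}.
\item If the lowest unblocked candidate of some $y\in Z$ has positive height and is not yet active, activate it.
\item Stop with \emph{success}.
\end{enumerate}
Blocked candidates stay blocked, and the algorithm stops after finitely many steps.

\begin{lemma}\label{success}
If $\eta\subset\XX$ and the algorithm succeeds, then $G_n\le r+4\alpha$.
\end{lemma}

\begin{proof}
For $y\in Z$, let $(y,f(y))$ be the lowest unblocked candidate of $y$ at the end. For $y\in\Gamma\setminus Z$, choose $f(y)\in\eta$ with $h(y,f(y))\le-H$. Suppose that $(y,f(y))$ and $(y',f(y'))$ conflict and have heights $h\le h'$. By \eqref{heights}, we have $h'>0$ and $h>-H$. Hence $y,y'\in Z$, and $(y',f(y'))$ is active. If $y$ and $y'$ lie in different clusters, then $(y,f(y))$ is blocked. If they lie in the same cluster, then $|yy'|<2r$ forces $|f(y)f(y')|>2r$, so $f(y')$ is a partner of $(y,f(y))$. Both cases are impossible, and so $\dis f\le2r$.

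Let $\pi(x)$ be a point of $\Gamma$ nearest to $x$. The pairs $(x,f(\pi(x)))$, $x\in M$, and $(X_i,X_i)$, $i\le n$, form a correspondence. Since $|x\,\pi(x)|\le4\alpha$ and $|x\,f(\pi(x))|\le2r$, its distortion is at most $2r+8\alpha$.
\end{proof}

\paragraph{Certificates of failure}
A \emph{record} is a triple $(y,y',k)$ with $y,y'\in\Gamma$ and an integer $1\le k\le(C_1+2)H$, such that either $y'=y$ or $(k-1)\alpha/2<|yy'|\le k\alpha$. In the first case, its \emph{void} $W$ is the open ball of radius $r+(k-1)\alpha/2$ around $y$. In the second case, $W$ is the union of the open balls of radius $r$ around $y$ and $y'$. By \eqref{ball} and \eqref{twoballs},
\begin{equation}\label{void}
e^{-\nu(W)}\le Ce^{-T-ck}.
\end{equation}

A \emph{certificate} consists of the following data.
\begin{enumerate}
\item[(C1)] A rooted plane tree with $m\le3H^3$ vertices, and a record $(y_g,y_g',k_g)$ for each vertex $g$. Net points that belong to different vertices form regular pairs, so the voids are disjoint.
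\item[(C2)] For each edge from a vertex $g$ to a child $g'$, a point $x\in\{y_g,y_g'\}$ and two points of $\eta$: a \emph{tail} in $\Cp(x,e_{xy_{g'}},4k_{g'})$ and a \emph{head} in $\Cp(y_{g'},e_{y_{g'}x},4k_{g'})$.
\item[(C3)] An ordered list of entries. Each entry specifies a net point $x$ of some vertex $g$ and one of the following:
\begin{enumerate}
\item[(i)] a point of $\eta$ in $\Cp(x,e_{xy_{g'}},C_2H)$, where $g'\ne g$ is a vertex;
\item[(ii)] a point of $\eta$ in $\Cp(x,e,C_2H)$, where $e$ is the direction from $x$ to a previously named point of $\eta\cap B(x,2r)$;
\item[(iii)] two points $p',p$ of $\eta$ that satisfy \eqref{partner} with $y=x$.
\end{enumerate}
\end{enumerate}
We require that the points of $\eta$ named in (C2) and (C3) be distinct, except that the tail of an edge leaving $g$ may equal the head of the edge entering $g$. We also require that there be at most $H^6$ named points, and that the voids contain no other points of $\eta$. A certificate is \emph{large} if $m>H$ or if $k_g\ge H$ for the root $g$.

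\begin{lemma}\label{certificate}
If $\mathcal G$ occurs and the algorithm fails, then there is a large certificate.
\end{lemma}

\begin{proof}
Whenever a pair in a cluster $g$ is activated, we update the record of $g$ as follows. Choose active pairs $(y,p)$ and $(y',p')$ of $g$, possibly equal, that maximize $h(y,p)+|yy'|/\alpha$. Let $k$ be this maximum, rounded up. The record is $(y,y,k)$ if $h(y,p)>(k-1)/2$, and $(y,y',k)$ otherwise. By maximality, at all times the current record $(y_g,y_g',k_g)$ satisfies
\begin{equation}\label{dominate}
h(y'',p'')\le k_g\quad\text{and}\quad|y_gy''|\le k_g\alpha\qquad\text{for every active pair $(y'',p'')$ of $g$}.
\end{equation}

When a pair is activated, all lower candidates of the same net point are blocked. Hence, for each point $p\in\eta$ in the void of $g$, we can choose $x\in\{y_g,y_g'\}$ such that $(x,p)$ is a blocked candidate. We also choose a reason for the blocking: either a partner, or an active pair of another cluster $g'$. In the latter case, we draw an arrow from $g$ to $g'$. These choices are kept until the next update of $g$. By Lemma \ref{clusters} b), each void contains at most $2H^2$ points of $\eta$, so at most $2H^2$ arrows leave $g$.

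Suppose that $(x,p)$ is blocked by the active pair $(y'',p'')$ of $g'$, and let $(y,y',k)$ be the current record of $g'$. We claim that
\begin{equation}\label{arrow}
p\in\Cp(x,e_{xy},4k)\qquad\text{and}\qquad p''\in\Cp(y,e_{yx},4k).
\end{equation}
Write $p=\exp_xu$, $p''=\exp_yv$ and $y''=\exp_yw$. By \eqref{dominate} and $h(x,p)\le h(y'',p'')$, we have $|u|\le r+k\alpha$, $|v|\le r+2k\alpha$ and $|w|\le k\alpha$. Since $(x,y)$ is regular and $r^2/\delta=o(\alpha)$, Lemma \ref{variation} a) gives
\begin{equation}\label{expand}
|pp''|-|xy''|=-\ip u{e_{xy}}-\ip{v-w}{e_{yx}}+o(\alpha).
\end{equation}
The conflict therefore implies $|\ip u{e_{xy}}|+|\ip v{e_{yx}}|\ge2r-2k\alpha$, and \eqref{arrow} follows.

The \emph{range} of a cluster is the set of clusters that can be reached from it along arrows, including itself. Consider the first update after which either some range has more than $H$ elements or the algorithm has failed. Let $g$ be the cluster just updated. A directed path either uses no new arrow, or it continues along old arrows after its last new one. So every range is contained in the union of $\{g\}$ and at most $2H^2+1$ old ranges, and it has at most $3H^3$ elements. Let $g_0$ be a cluster whose range has more than $H$ elements or, if there is none, the cluster of the dummy pair. In the latter case, $k_{g_0}\ge H$.

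Choose a tree of arrows that is rooted at $g_0$ and spans its range. Together with the current records, it gives (C1). For each edge, let the tail be the point that gave rise to the arrow, and let the head be the sample point of the blocking pair. By \eqref{arrow}, this gives (C2). The distinctness requirement holds because different arrows from a cluster come from different points, and different clusters are at least $\delta$ apart.

Finally, go through the points of $\eta$ in the voids, skipping those already named. If the reason for such a point is an arrow, the target lies in the range, and \eqref{arrow} provides an entry of type (i). If the reason is a partner, \eqref{partner} provides an entry of type (ii) or (iii), according as the partner has been named or not. At most $2m+4H^2m\le H^6$ points are named in this way.
\end{proof}

\begin{lemma}\label{count}
If $s$ is large enough, the expected number of large certificates tends to zero.
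\end{lemma}

\begin{proof}
We use the multivariate Mecke formula \cite{LP}. It bounds the expected number by a sum over all discrete data, in which the distinct named points are integrated with respect to $\nu$ over their permitted regions, and each void $W$ contributes a factor $e^{-\nu(W)}$.

We first integrate out the list (C3), starting from its end. By \eqref{ball} and \eqref{cap}, all possibilities for one entry together have mass at most $H^Ct^{-1/2}\le1/2$. So lists of all lengths contribute a factor of at most $2$.

Next, we remove the leaves of the tree one at a time. Consider a leaf with record $(y,y',k)$. There are two choices for the net point $x$ of its parent. The tail is either the head of the edge entering the parent, which is integrated later, or a new point $p$ with $|h(x,p)|\le4k$, which contributes a mass of at most $Ck$. Given the tail, (N4) leaves at most $C\varrho(k/t)^{(d-1)/2}$ choices for $y$. By (N2), there are at most $Ck^d$ choices for $y'$. By \eqref{cap}, the head contributes at most $Ck(k/t)^{(d-1)/2}$. In view of \eqref{void} and (N1), removing the leaf produces a factor of at most
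\[
C\varrho e^{-T}t^{1-d}\sum_{k\ge1}k^{2d+1}e^{-ck}\le C_3e^{-s},
\]
whatever the remaining data are. In the same way, a root with parameter $k$ contributes at most $Ct^{d-1}k^de^{-ck}$.

There are at most $4^m$ rooted plane trees with $m$ vertices. Choose $s$ so that $C_3e^{-s}\le1/8$. Then the expected number of large certificates is at most
\[
Ct^{d-1}\Big(\sum_{m>H}2^{-m}+\sum_{k\ge H}k^de^{-ck}\Big),
\]
which tends to zero because $H\ge(\log t)^2$.
\end{proof}

By Lemmas \ref{clusters}--\ref{count}, we have $G_n\le(1+4/t)r$ whp. Hence $n\kappa G_n^d\le t+s+4d+1$ whp, and the proof of Theorem \ref{thm1} is complete.\qed

\subsection{Proof of Theorem \ref{thm2}}

\paragraph{The lower bound}
Define $r$ by $n\kappa r^d=t-(d-1)\log t-s$, and define $\lambda$ and the other objects of Section \ref{lower} in terms of this $r$. Let $\eta$ and $\eta'$ be independent Poisson processes of intensities $n+n^{2/3}$ and $n-n^{2/3}$ such that whp $\XX\subset\eta$ and $\eta'\subset\YY$. By \eqref{janson}, whp $\YY$ is $2r$-dense in $M$. Assume that these events occur. The isometries of $M$ form a compact Lie group that acts smoothly. So there is a deterministic set $\mathcal I$ of at most $n^C$ isometries that is $r$-dense in this group for the uniform distance.

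Suppose that $G_n'<(1-1/t)r$. Then there is a map $f:\YY\to\XX$ with $\dis f\le2(1-1/t)r$. Its composition with a nearest point map $M\to\YY$ has distortion at most $6r$. By Lemma \ref{rigidity}, there is $g\in\mathcal I$ such that $f\circ g^{-1}:g\YY\to\XX$ moves each point by at most $(6K_0+1)r=(K-1)r$.

Define the sets $S_i$ from this map, using the points $x\in M_i\cap g\YY$. These sets are nonempty because $g\YY$ is $2r$-dense, and they satisfy (A). For each fixed $g$, the process $g\eta'$ has the law of $\eta'$ and is independent of $\eta$. Enlarging the preimages of $\eta$ and thinning those of $g\eta'$, we obtain the processes $\eta_{ik}$ and further independent Poisson processes $\eta_{ik}'$ of intensity $\lambda/2$ on $B_1$. Property (B$_k$) then holds with $z$ restricted to $\eta_{ik}'$.

The proof of Proposition \ref{nofamily} applies to this restricted property. In the definition of $F_k(U)$, we require the good point to belong to $\eta_{ik}'$, and in the induction step we condition on these processes as well. Lemma \ref{holes} b) replaces Lemma \ref{holes} a). Since now $\lambda e^{-\lambda\kappa}\ge ct^de^s/n$, the bound \eqref{beta} is unchanged. Summing over $g\in\mathcal I$, we obtain
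\[
\PP\big(G_n'<(1-1/t)r\big)\le o(1)+\exp\big(Ct-(ce^s-C)t^{d-1}\big).
\]
Since $d\ge2$, this tends to zero if $s$ is large.

\paragraph{The upper bound}
Define $r$ by $n\kappa r^d=T:=t-(d-1)\log t+s$, and define $\alpha$, $\delta$, $H$ and $\nu$ as in Section \ref{upper}. The estimates \eqref{ball}--\eqref{cap} remain valid. Let $\eta^1$ and $\eta^2$ be independent Poisson processes with intensity measure $\nu$ that consist of initial segments of the two samples. Whp each of them omits at most $2n^{2/3}$ sample points. A given point has no point of the other process within distance $r-H\alpha$ with probability $n^{-1+o(1)}$. So whp every omitted point can be matched at height at most $-H$, and by \eqref{heights} this causes no conflict with any pair of height at most $H$.

We run the algorithm with $\Gamma:=\eta^1\cup\eta^2$. For $y\in\eta^i$, the process $\eta$ is replaced by $\eta^{3-i}$ in the definitions of $Z$, of candidates, of partners and of the points in a void. A pair $(y,p)$ stands for the element of $\eta^1\times\eta^2$ formed by $y$ and $p$. Two such elements $(a_1,a_2)$ and $(a_1',a_2')$ conflict if $\big||a_1a_1'|-|a_2a_2'|\big|>2r$. Then \eqref{heights} still holds.

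In Lemmas \ref{clusters} and \ref{count}, the Mecke formula turns each sum over $\Gamma$ into an integral with respect to $2\nu$. These lemmas use $\Gamma$ only through (N1)--(N4). With $\varrho:=n$, these four bounds hold for the measure $2\nu$ in place of the counting measure, because $ne^{-T}=t^{d-1}e^{-s}$ and $n\alpha^d\le1$. The remaining changes are as follows.
\begin{itemize}
\item For points $y\in\eta^1$ and $y'\in\eta^2$, the two empty balls concern independent processes. So the expected number of such pairs in $Z$ that are not regular is at most $C\delta t^{2d-2}e^{2dH}=o(1)$, whatever their distance. Hence whp Lemma \ref{clusters} holds and each cluster lies in only one of the processes. Conflicts within a cluster are then handled by partners as before.
\item If a candidate is blocked from a cluster of the other process, the left-hand side of \eqref{expand} becomes $|xp''|-|py''|$. This only changes the sign of $\ip u{e_{xy}}$, so \eqref{arrow} is unaffected.
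\item The points $y_g$ and $y_g'$ of a certificate are now Poisson points. They are distinct from all named points, since those near $y_g$ belong to the other process and all others are far away. So the Mecke formula applies to all these points jointly.
\end{itemize}
Thus, for large $s$, the algorithm succeeds whp. By the first part of the proof of Lemma \ref{success}, the chosen pairs then do not conflict. Together with the pairs for the omitted points, they form a correspondence between $\XX$ and $\YY$ of distortion at most $2r$. Hence $G_n'\le r$ whp, which proves Theorem \ref{thm2}.\qed

\section{Concluding remarks}

Theorem \ref{thm1} confines $n\kappa_dG_n^d-\log n$ to a bounded interval, but we do not know whether this quantity converges. Since the proofs treat the problem as a random system of about $(\log n)^{d-1}$ constraints, it seems plausible that it converges in probability to a constant. The constraints are carried by geodesics of macroscopic length, so this constant may depend on the global geometry of $M$, unlike the limit law in \eqref{janson}. The same question arises for Theorem \ref{thm2}.

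Another open problem concerns manifolds with boundary and non-uniform densities. In these settings, the largest holes lie near the boundary or near the minima of the density; see \cite{PY} for the effect of a boundary on $D_n$. A correspondence can then try to shift the burden to regions where the sample is denser. It would be interesting to know when the Gromov--Hausdorff distance is still asymptotically equivalent to the Hausdorff distance.

\end{document}
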